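\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\title{Coloring translates of planar continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Scaled copies of a single planar shape can form triangle-free
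  intersection graphs of arbitrarily large chromatic number. Pawlik,
  Kozik, Krawczyk, Laso\'n, Micek, Trotter and Walczak asked whether
  translates of some compact arc-connected set can do the same. We
  show that they cannot. For every compact connected set $X$ in the
  plane, intersection graphs of translates of $X$ satisfy
  $\chi\le c(X)\,\omega$, and the dependence of the constant on $X$ is
  unavoidable. For arc-connected $X$, we also prove $\chi$-boundedness
  for congruent copies and, more generally, for copies of bounded
  distortion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Coloring geometric intersection graphs}
The chromatic number $\chi(G)$ of a graph $G$ is at least its clique
number $\omega(G)$. Since the work of Asplund and Gr\"unbaum on
rectangles~\cite{AG}, a recurring question has been which geometric
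assumptions force a bound in the other direction.

\begin{definition}
  The \emph{intersection graph} of a finite family of sets has one
  vertex for each member of the family, two vertices being adjacent
  when the corresponding sets meet.
\end{definition}

\begin{definition}
  A class of graphs is \emph{$\chi$-bounded} if there is a function
  $f$ such that $\chi(G)\le f(\omega(G))$ for every graph $G$ in the
  class. It is \emph{linearly $\chi$-bounded} if $f$ can be taken to
  be linear.
\end{definition}

Burling~\cite{Burling} showed that intersection graphs of boxes in
$\R^3$ are not $\chi$-bounded. Pawlik, Kozik, Krawczyk, Laso\'n,
Micek, Trotter and Walczak proved the same for segments in the
plane~\cite{Segments}, and then for almost every planar shape.

\begin{theorem}[Pawlik et al.~\cite{Shapes}]\label{thm:pawlik}
  Let $X\subseteq\R^2$ be a compact arc-connected set that is not a
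  (possibly degenerate) axis-parallel rectangle. There are
  triangle-free intersection graphs of arbitrarily large chromatic
  number in which every set is obtained from $X$ by a horizontal
  scaling, a vertical scaling and a translation.
\end{theorem}

\subsection*{The role of scaling}
For many shapes, including circles and boundaries of squares, uniform
scaling and translation are enough~\cite{Shapes}. In all these
constructions the copies have very different sizes. Pawlik et al.\
asked whether a suitably chosen shape could do without scaling.

\begin{problem}[{\cite[Problem 2]{Shapes}}]\label{pb:main}
  Does some compact arc-connected set $X\subseteq\R^2$ have
  triangle-free families of translates with arbitrarily large
  chromatic number?
\end{problem}

Several kinds of shapes are ruled out by known results. Kim, Kostochka
and Nakprasit~\cite{KKN} proved that translates of a compact convex
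set satisfy $\chi\le 3\omega-2$. Building on work of
McGuinness~\cite{McG}, Suk~\cite{Suk} proved $\chi$-boundedness for
unit segments of arbitrary directions, and his method was extended by
Laso\'n, Micek, Pawlik and Walczak~\cite{LMPW}. The most general
results of this type are due to Rok and Walczak~\cite{Outer,RW}, and
concern curves that all cross one fixed curve a bounded number of
times.

These theorems restrict either the shape or the way in which the sets
meet a common curve, whereas Problem~\ref{pb:main} restricts neither.
The set $X$ may fold back on itself at every scale, and one could hope
to use its smaller and smaller features in place of smaller and
smaller copies. To our knowledge, the problem has remained open.

\subsection*{Our results}
In Section~\ref{sec:chords} we prove a dichotomy for compact connected
sets $X\subseteq\R^2$. Either $X$ meets all its sufficiently close
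translates, or there is a direction in which every line meets $X$ in a
connected set (Theorem~\ref{thm:dichotomy}).

\smallskip
In Section~\ref{sec:translates} we answer Problem~\ref{pb:main} in the
negative. For every compact connected $X\subseteq\R^2$, each finite
family of translates of $X$ splits into a bounded number of
subfamilies whose intersection graphs are cocomparability graphs. In
particular $\chi\le c(X)\,\omega$ (Theorem~\ref{thm:main}). In the
second case of the dichotomy one can take $c(X)=3$.

\smallskip
In Section~\ref{sec:distortion} we show that the scaling factors in
Theorem~\ref{thm:pawlik} have to be unbounded, whatever the shape. If
$X$ is compact and arc-connected, then translated images of $X$ under
any compact set of embeddings give a $\chi$-bounded class
(Theorem~\ref{thm:distortion}). This covers congruent copies, and so
extends Suk's theorem from the segment to all such shapes. The proof
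relies on the theorem of Rok and Walczak.

\smallskip
In Section~\ref{sec:sharp} we examine the sharpness of
Theorem~\ref{thm:main}. No linear bound holds for all shapes at once,
even for simple polygons (Theorem~\ref{thm:nonuniform}). Translates of
one fixed arc can represent every cocomparability graph
(Proposition~\ref{prop:universal}). Finally, the theorem fails for
disconnected sets and in $\R^3$ (Example~\ref{ex:disconnected}).

\part{Preliminaries}

\section{Graphs and partial orders}

All graphs are finite and simple. We write $\alpha(G)$ for the
independence number of~$G$, and $\theta(G)$ for the least number of
cliques covering its vertices. If $G$ is the union of spanning
subgraphs $G_1,\dots,G_m$, then a product coloring gives
$\chi(G)\le\chi(G_1)\cdots\chi(G_m)$.

A graph is a \emph{cocomparability graph} if there is a strict partial
order on its vertices in which two distinct vertices are comparable
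exactly when they are non-adjacent. By Dilworth's theorem and its
dual, such graphs satisfy $\chi=\omega$ and $\theta=\alpha$. A
disjoint union of cocomparability graphs is a cocomparability graph,
as one sees by placing the orders one above another.

For $X\subseteq\R^2$ and a finite family $V$ of vectors, we denote by
$G(X,V)$ the intersection graph of the sets $X+v$ with $v\in V$. Two
vertices $u,v$ are adjacent exactly when $u-v$ belongs to the set
\[
  X-X=\{p-q : p,q\in X\}
\]
of \emph{chords} of $X$. A \emph{$\rho$-cell} is a square
$[k\rho,(k+1)\rho)\times[l\rho,(l+1)\rho)$ with $k,l\in\Z$.

\begin{observation}\label{obs:cells}
  Let $X\subseteq\R^2$ be bounded and let $\rho>0$. The $\rho$-cells
  can be colored with finitely many colors so that $X+u$ and $X+v$ are
  disjoint whenever $u$ and $v$ lie in distinct cells of the same
  color.
\end{observation}
\begin{proof}
  Color the cell with indices $(k,l)$ by $(k\bmod q,\ l\bmod q)$,
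  where $(q-1)\rho$ exceeds the diameter of $X$.
\end{proof}

\section{Plane topology}

A \emph{continuum} is a non-empty compact connected set. A \emph{path}
is a continuous map defined on a compact interval, and we often
identify it with its image. An \emph{arc} is a homeomorphic image of
$[0,1]$. A set is \emph{arc-connected} if any two of its points are
the ends of an arc contained in it. A \emph{triod} is a union of three
arcs that share one end and are otherwise disjoint. We write $|\cdot|$
for the Euclidean norm and $\|\cdot\|_\infty$ for the maximum norm.

We use two standard consequences of the Jordan--Schoenflies theorem.
The first is that every arc in the plane is mapped onto a segment by
some homeomorphism of the plane. The second is the following.

\begin{fact}\label{fact:cross}\leavevmode
  \begin{enumerate}[{\rm (i)}]
  \item Two paths in a closed half-plane meet if their ends alternate
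    along its boundary line.
  \item If two disjoint paths in a closed vertical strip both join the
    left boundary line to the right one, then their ends come in the
    same order on the two lines.
  \end{enumerate}
\end{fact}

The next theorem is needed only in Section~\ref{sec:distortion}. It is
the case $t=1$ of the main result of~\cite{RW}, which allows between
$1$ and $t$ crossings.

\begin{theorem}[Rok and Walczak~\cite{Outer,RW}]\label{thm:RW}
  There is a non-decreasing function $\Phi\ge1$ with the following
  property. If each of finitely many arcs in the plane crosses a fixed
  arc in exactly one point, and meets it nowhere else, then their
  intersection graph $G$ satisfies $\chi(G)\le\Phi(\omega(G))$.
\end{theorem}

\part{Copies of a fixed shape}

\section{Short chords and convexity in one direction}
\label{sec:chords}

In this section we show that a continuum for which arbitrarily short
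vectors fail to be chords has a very restricted form.

\begin{definition}
  A set $X\subseteq\R^2$ is \emph{convex in the direction} $e\ne0$ if
  every line parallel to $e$ meets $X$ in a connected (possibly empty)
  set.
\end{definition}

We first consider a single missing chord. The argument is of the kind
used for the classical chord theorems; see Hopf~\cite{Hopf}.

\begin{lemma}\label{lem:gap}
  Let $X\subseteq\R^2$ be a continuum and let $v\notin X-X$. Suppose
  that $p,q\in X$ lie on a line parallel to $v$ and that no point of
  $X$ lies strictly between them. Then $|p-q|\le|v|$.
\end{lemma}
\begin{proof}
  We may assume that the line $\ell$ through $p$ and $q$ is
  horizontal, that $v$ points to the right, and that $p$ is to the
  left of $q$. Suppose that $|p-q|>|v|$, and choose a closed segment
  $I$ of length $|v|$ strictly between $p$ and $q$. By compactness,
  for small $\delta>0$ the open $\delta$-neighborhood $U$ of $X$ is
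  disjoint from $I$ and from $U+v$.

  As $U$ is open and connected, it contains a path from $p$ to $q$.
  Let $b$ be the first point of this path that lies on $\ell$ to the
  right of $I$. Let $a$ be the last earlier point that lies on $\ell$
  to the left of $I$. The subpath $\gamma$ from $a$ to $b$ meets
  $\ell$ only at its ends, so it stays in one closed half-plane
  bounded by $\ell$. Since $|b-a|>|v|$, the points
  $a,\ a+v,\ b,\ b+v$ occur on $\ell$ in this order. By
  Fact~\ref{fact:cross}(i), $\gamma$ meets $\gamma+v$. This
  contradicts $U\cap(U+v)=\emptyset$.
\end{proof}

\begin{theorem}[Dichotomy for planar continua]\label{thm:dichotomy}
  Let $X\subseteq\R^2$ be a continuum. Then $0$ is an interior point
  of $X-X$, or $X$ is convex in some direction.
\end{theorem}
\begin{proof}
  Suppose that there are vectors $v_n\notin X-X$ with $v_n\to0$. Let
  $\phi_n$ be a linear functional of norm $1$ vanishing on $v_n$.
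  Passing to a subsequence, we may assume that $\phi_n$ converges to a
  functional $\phi$ of norm $1$. We show that $X$ is convex in the
  direction of $\ker\phi$.

  Otherwise, for some $c$, the set $F=X\cap\{\phi=c\}$ is the union of
  two disjoint non-empty compact sets $F_1$ and $F_2$. Let $3\eta$ be
  their distance and let $U_i$ be the open $\eta$-neighborhood of
  $F_i$. The distance between $U_1$ and $U_2$ is at least $\eta$. By
  compactness there is $\delta>0$ such that
  \[
    X\cap\{|\phi-c|\le2\delta\}\subseteq U_1\cup U_2 .
  \]
  Fix $n$ such that $|v_n|<\eta$ and $|\phi_n-\phi|<\delta$ on $X$,
  and put
  \[
    S=X\cap\{|\phi_n-c|\le\delta\}.
  \]
  Then $F\subseteq S\subseteq U_1\cup U_2$. Hence the sets
  $S_i=S\cap U_i$ are non-empty and compact, and they partition $S$.

  No level line of $\phi_n$ meets both $S_1$ and $S_2$. Indeed, all
  points of $X$ on such a line would belong to $S$. A closest pair
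  $p\in S_1$, $q\in S_2$ on the line would then have no point of $X$
  between them, and $|p-q|\ge\eta>|v_n|$ would contradict
  Lemma~\ref{lem:gap}.

  Now consider the disjoint compact sets
  \[
    X^-=X\cap\{\phi_n\le c-\delta\},\qquad
    X^+=X\cap\{\phi_n\ge c+\delta\}.
  \]
  Each of them meets $S$ only within one level line of $\phi_n$, and
  so meets at most one of $S_1$ and $S_2$. Add each of them to the set
  $S_i$ that it meets, or to $S_1$ if it meets neither. This
  partitions $X$ into two non-empty compact sets, a contradiction.
\end{proof}

\section{Translates: a linear bound}
\label{sec:translates}

Unit disks with centers in a narrow strip form a cocomparability
graph, a fact used by Gr\"af, Stumpf and Wei{\ss}enfels~\cite{GSW} to
color unit disk graphs. We show that the same is true of every
continuum that is convex in one direction.

The obvious candidate for the partial order is ``lying above''. The
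difficulty is that two sets may meet beyond the end of a third set
that lies between them. For translates this is excluded by
commutativity: if $X+u$ lies between $X$ and $X+u+u'$, then so does
$X+u'$, and the two intermediate sets together cover both ends.

\begin{lemma}\label{lem:strip}
  Let $X$ be a continuum that is convex in the vertical direction and
  whose projection to the horizontal axis has length $w>0$. If the
  first coordinates of the vectors in $V$ differ pairwise by at most
  $w/2$, then $G(X,V)$ is a cocomparability graph.
\end{lemma}
\begin{proof}
  We may assume that the projection is $[0,w]$. For $x\in[0,w]$, the
  set $I(x)=\{y:(x,y)\in X\}$ is a non-empty compact interval. For
  intervals, we write $I<I'$ if every point of $I$ is smaller than
  every point of $I'$. Call a vector $u=(s,t)$ with $|s|\le w$
  \emph{positive} if
  \[
    I(x)<I(x-s)+t\qquad\text{whenever }x,\ x-s\in[0,w].
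  \]
  This says that $X+u$ is strictly above $X$ on every vertical line
  meeting both sets. There is at least one such line, and the zero
  vector is not positive.

  \begin{claim}\label{cl:sign}
    Let $u=(s,t)$ with $|s|\le w$. Then $X\cap(X+u)=\emptyset$ if and
    only if $u$ or $-u$ is positive.
  \end{claim}
  \begin{proof}
    Sufficiency is clear. Suppose that the sets are disjoint, and let
    $J=[0,w]\cap[s,s+w]$. Let $J^+$ be the set of $x\in J$ for which
    there are $y\in I(x)$ and $y'\in I(x-s)+t$ with $y\le y'$. Define
    $J^-$ in the same way with $y\ge y'$. These two sets cover $J$,
    and they are closed because $X$ is compact. They are disjoint
    because $I(x)$ and $I(x-s)+t$ are disjoint intervals. As $J$ is
    connected, one of them is empty. If $J^-$ is empty then $u$ is
    positive, and if $J^+$ is empty then $-u$ is positive.
  \end{proof}

  \begin{claim}\label{cl:sum}
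    If $u=(s,t)$ and $u'=(s',t')$ are positive and $|s|+|s'|\le w$,
    then $u+u'$ is positive.
  \end{claim}
  \begin{proof}
    Let $x$ and $x-s-s'$ belong to $[0,w]$. We first check that $x-s$
    or $x-s'$ belongs to $[0,w]$. If $ss'\ge0$, both lie between $x$
    and $x-s-s'$. Otherwise we may assume that $s>0>s'$, so that
    $x-s\le w$ and $x-s'\ge0$. If both numbers were outside $[0,w]$,
    we would have $x-s<0$ and $x-s'>w$, and hence
    $|s|+|s'|=s-s'>w$.

    By the symmetry between $u$ and $u'$, assume that $x-s\in[0,w]$.
    Then
    \[
      I(x)<I(x-s)+t<I(x-s-s')+t'+t.\qedhere
    \]
  \end{proof}

  For $u,v\in V$, write $u\prec v$ if $v-u$ is positive. This relation
  is irreflexive, and it is transitive by Claim~\ref{cl:sum}. By
  Claim~\ref{cl:sign}, two vertices are comparable exactly when the
  corresponding translates are disjoint.
\end{proof}

\begin{theorem}[Coloring translates]\label{thm:main}
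  For every continuum $X\subseteq\R^2$ there is an integer $c=c(X)$
  such that the vertex set of every intersection graph $G$ of
  translates of $X$ can be partitioned into at most $c$ sets, each
  inducing a cocomparability graph. In particular,
  \[
    \chi(G)\le c\,\omega(G)\qquad\text{and}\qquad
    \theta(G)\le c\,\alpha(G).
  \]
  If $X$ is convex in some direction, then one can take $c=3$.
\end{theorem}
\begin{proof}
  Let $G=G(X,V)$. If $X$ is a single point, then $G$ is a disjoint
  union of cliques, so assume that it is not.

  Suppose first that $X$ is convex in some direction. We choose
  coordinates in which this direction is vertical. We may assume that
  the horizontal projection of $X$ has length $w>0$, since otherwise
  $X$ is a segment and any other direction can be used. For $k\in\Z$,
  let $V_k$ consist of the vectors of $V$ with first coordinate in
  $[kw/2,(k+1)w/2)$. Each $G[V_k]$ is a cocomparability graph by
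  Lemma~\ref{lem:strip}. If $|k-l|\ge3$, then the first coordinates of
  $u\in V_k$ and $v\in V_l$ differ by more than $w$, so $u$ and $v$
  are non-adjacent. Grouping the sets $V_k$ by $k\bmod3$ gives the
  required partition.

  If $X$ is convex in no direction, then by
  Theorem~\ref{thm:dichotomy} there is $\rho>0$ with
  $(-\rho,\rho)^2\subseteq X-X$. The vectors of $V$ in any one
  $\rho$-cell then form a clique. Hence Observation~\ref{obs:cells}
  partitions $V$ into a number of sets depending only on $X$, each of
  which induces a disjoint union of cliques.
\end{proof}

\begin{corollary}
  The answer to Problem~\ref{pb:main} is negative: every triangle-free
  family of translates of a planar continuum $X$ can be colored with
  $2c(X)$ colors.
\end{corollary}

Finitely many components can be allowed, with a polynomial in place of
the linear bound.

\begin{corollary}\label{cor:components}
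  If a compact set $X\subseteq\R^2$ has $m<\infty$ connected
  components, then intersection graphs of its translates satisfy
  $\chi\le C\,\omega^m$, where $C$ depends only on $X$.
\end{corollary}
\begin{proof}
  Let $X_1,\dots,X_m$ be the components, and choose $\rho>0$ such that
  any two of them are at distance more than $2\rho$. By
  Observation~\ref{obs:cells}, it suffices to consider a family $V$
  contained in one $\rho$-cell. Then $X_i+u$ and $X_j+v$ are disjoint
  for $i\ne j$ and $u,v\in V$. So $G(X,V)$ is the union of its
  spanning subgraphs $G(X_i,V)$, and Theorem~\ref{thm:main} applies to
  each of them.
\end{proof}

\section{Copies of bounded distortion}
\label{sec:distortion}

We now allow rotations and more general deformations. Commutativity is
no longer available, and we use a topological dichotomy in place of
Theorem~\ref{thm:dichotomy}.

\begin{definition}
  An \emph{$\epsilon$-perturbation} of a set $X\subseteq\R^2$ is a set
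  $f(X)$, where $f\colon X\to\R^2$ is continuous and
  $|f(p)-p|<\epsilon$ for all $p\in X$. We say that $X$ has a
  \emph{free arc} if some arc $A\subseteq X$ has non-empty interior
  relative to $X$.
\end{definition}

\begin{lemma}\label{lem:free}
  A compact arc-connected set $X\subseteq\R^2$ with more than one
  point contains a triod or has a free arc.
\end{lemma}
\begin{proof}
  Assume that $X$ contains no triod. By the Baire category theorem, it
  is enough to show that $X$ is a countable union of arcs.

  If $X$ contains a simple closed curve $C$, then $X=C$. Indeed, an
  arc from a point of $X\setminus C$ to $C$, stopped at its first
  point on $C$, would create a triod. So we may assume that $X$
  contains no simple closed curve. Any two of its points are then
  joined by a unique arc in $X$.

  Fix $p\in X$ and consider the arcs in $X$ starting at $p$. By
  uniqueness, two of them intersect in a common initial piece. Since
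  there is no triod, either this piece is $\{p\}$ or one of the arcs
  contains the other. Sharing more than the point $p$ is an
  equivalence relation on these arcs, and each class is a chain under
  inclusion. There are at most two classes, as three would give a
  triod.

  Let $Y$ be the union of one class. Choose arcs $A_1,A_2,\dots$ in
  the class that together cover a countable dense subset of $Y$. If
  they do not cover $Y$, then some arc $A$ of the class is contained
  in none of them, and therefore contains them all. As $A$ is closed,
  $A=Y$. In either case $Y$ is a countable union of arcs.
\end{proof}

The next lemma is a version of Moore's theorem on
triods~\cite{Moore}. We include the standard winding number argument.

\begin{lemma}\label{lem:triod}
  For every triod $T\subseteq\R^2$ there is $\epsilon>0$ such that any
  two $\epsilon$-perturbations of $T$ meet.
\end{lemma}
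\begin{proof}
  Let $a,b,c$ be the three free ends of $T$. Move an ordered pair of
  points in $T$, one point at a time, through the positions
  \[
    (a,b),\ (c,b),\ (c,a),\ (b,a),
  \]
  so that the two points never coincide. Then repeat this motion with
  the two coordinates exchanged. We obtain a loop $(p(t),q(t))$ in
  $T\times T$, with $t\in\R/2\Z$, for which $d(t)=p(t)-q(t)$ never
  vanishes and $d(t+1)=-d(t)$. Thus $d$ has odd winding number around
  $0$.

  Put $\epsilon=\frac12\min_t|d(t)|$, and let $f(T)$ and $g(T)$ be
  $\epsilon$-perturbations. The loop $f(p(t))-g(q(t))$ is linearly
  homotopic to $d$ in $\R^2\setminus\{0\}$, so its winding number is
  odd as well. If $f(T)$ and $g(T)$ were disjoint, then
  $(p,q)\mapsto f(p)-g(q)$ would map the contractible space
  $T\times T$ into $\R^2\setminus\{0\}$, and this winding number would
  be zero.
\end{proof}

A perturbation of a free arc may cross a transversal segment
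infinitely often, so Theorem~\ref{thm:RW} does not apply directly. We
straighten a short piece of each set, and account separately for the
intersections that are lost.

\begin{lemma}\label{lem:gate}
  Let $X\subseteq\R^2$ be a continuum with a free arc. There is
  $\epsilon>0$ such that every intersection graph $G$ of
  $\epsilon$-perturbations of $X$ satisfies
  $\chi(G)\le\omega(G)\,\Phi(\omega(G))$.
\end{lemma}
\begin{proof}
  There are an arc $A\subseteq X$ and a point of $A$, other than its
  ends, near which $X$ coincides with $A$. Straightening $A$ and
  rescaling around this point, we find a homeomorphism $\Psi$ of the
  plane with
  \[
    \Psi(X)\cap[-4,4]^2=[-4,4]\times\{0\}.
  \]
  The map $\Psi$ is uniformly continuous on a compact neighborhood of
  $X$. So, for small $\epsilon$, it takes $\epsilon$-perturbations of
  $X$ to $\frac12$-perturbations of $\Psi(X)$. We may therefore assume
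  that $\Psi$ is the identity and that $G$ is the intersection graph
  of $\frac12$-perturbations $f_1(X),\dots,f_n(X)$.

  For $t\in[-4,4]$ put $\gamma_i(t)=f_i(t,0)$. Define four times as
  follows:
  \begin{itemize}
  \item $l_i$ is the last time that $\gamma_i$ is on the line $x=-3$;
  \item $a_i$ is the first time that $\gamma_i$ is on the line $x=-1$;
  \item $b_i$ is the last time that $\gamma_i$ is on the line $x=1$;
  \item $r_i$ is the first time that $\gamma_i$ is on the line $x=3$.
  \end{itemize}
  They differ by less than $\frac12$ from $-3,-1,1,3$, respectively.
  The path $P_i=\gamma_i|_{[l_i,r_i]}$ lies in the strip $|x|\le3$ and
  joins its two sides. Likewise $\gamma_i|_{[l_i,a_i]}$ crosses the
  strip $-3\le x\le-1$, and $\gamma_i|_{[b_i,r_i]}$ crosses the strip
  $1\le x\le3$.

  Let $s_i$ be the segment from $\gamma_i(a_i)$ to $\gamma_i(b_i)$,
  and put
  \[
    Z_i=f_i\bigl(X\setminus((a_i,b_i)\times\{0\})\bigr),\qquad
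    Y_i=Z_i\cup s_i .
  \]
  The set $Y_i$ is a continuous image of $X$, hence a continuum. The
  compact set $Z_i$ avoids the open rectangle
  $Q=(-1,1)\times(-3,3)$ and contains both ends of $s_i$. The rest of
  $s_i$ lies in $(-1,1)\times(-\frac12,\frac12)$. Let $G_1$ be the
  intersection graph of the paths $P_i$, and $G_2$ that of the sets
  $Y_i$.

  \begin{claim}\label{cl:union}
    $G_1$ and $G_2$ are spanning subgraphs of $G$, and $G=G_1\cup G_2$.
  \end{claim}
  \begin{proof}
    Clearly $G_1\subseteq G$. Suppose that $f_i(X)$ and $f_j(X)$ are
    disjoint. Applying Fact~\ref{fact:cross}(ii) to the three strips
    above, we see that the ends of $s_i$ and $s_j$ come in the same
    order on the lines $x=-1$ and $x=1$. Thus $s_i\cap s_j=\emptyset$.
    Since $Z_i$ and $Z_j$ are disjoint and avoid $Q$, it follows that
    $Y_i\cap Y_j=\emptyset$. Hence $G_2\subseteq G$.

    Now suppose that $f_i(p)=f_j(q)$ with $i\ne j$, so that $|p-q|<1$.
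    If $p\notin(a_i,b_i)\times\{0\}$ and
    $q\notin(a_j,b_j)\times\{0\}$, then $Z_i$ meets $Z_j$. Otherwise
    one of $p,q$ lies in $(-\frac32,\frac32)\times\{0\}$. Then both
    lie in $(-\frac52,\frac52)\times\{0\}$, and $P_i$ meets $P_j$.
  \end{proof}

  The following observation is classical; see~\cite{GRU}.

  \begin{claim}\label{cl:G1}
    $G_1$ is a cocomparability graph.
  \end{claim}
  \begin{proof}
    Write $i\prec j$ if $P_i$ and $P_j$ are disjoint and the left end
    of $P_i$ is below that of $P_j$. The same then holds for their
    right ends. Let $i\prec j\prec k$. If $P_i$ met $P_k$, there would
    be a path in $P_i\cup P_k$ from the left end of $P_i$ to the right
    end of $P_k$. It would avoid $P_j$, contrary to
    Fact~\ref{fact:cross}(ii). Hence $i\prec k$.
  \end{proof}

  \begin{claim}\label{cl:G2}
    $\chi(G_2)\le\Phi(\omega(G_2))$.
  \end{claim}
  \begin{proof}
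    Let $\sigma=\{0\}\times[-1,1]$. Choose $0<\delta<\frac12$ so small
    that the open $\delta$-neighborhoods $U_i$ of the sets $Y_i$ also
    have intersection graph $G_2$. The $\delta$-neighborhood of $Z_i$
    avoids $\sigma$, and each of its components contains an end of
    $s_i$, because $Y_i$ is connected. The $\delta$-neighborhood of
    $s_i$ is cut by $\sigma$ into two convex pieces. Consequently,
    every component of $U_i\setminus\sigma$ contains a half of
    $s_i\setminus\sigma$.

    For each edge $ij$ of $G_2$, choose a point
    $z_{ij}\in(U_i\cap U_j)\setminus\sigma$. Start with a short piece
    of $s_i$ crossing $\sigma$, and extend it at its two ends inside
    $U_i\setminus\sigma$ to a polygonal arc $c_i$ through all the
    points $z_{ij}$. This can be done one point at a time, since a
    connected open subset of the plane stays connected when it is slit
    along a polygonal arc that meets its boundary only at one end. The
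    arcs $c_i\subseteq U_i$ have intersection graph $G_2$, and each
    meets $\sigma$ in a single crossing. Theorem~\ref{thm:RW} applies.
  \end{proof}

  By the three claims,
  $\chi(G)\le\chi(G_1)\chi(G_2)\le\omega(G)\,\Phi(\omega(G))$.
\end{proof}

An \emph{embedding} of $X$ is a continuous injective map $X\to\R^2$.
We give the set of embeddings the metric of uniform convergence.

\begin{theorem}[Coloring copies of bounded distortion]
  \label{thm:distortion}
  Let $X\subseteq\R^2$ be compact and arc-connected, and let
  $\mathcal E$ be a compact set of embeddings of $X$. There is a
  constant $C=C(X,\mathcal E)$ such that every intersection graph $G$
  of sets of the form $e(X)+v$, with $e\in\mathcal E$ and $v\in\R^2$,
  satisfies
  \[
    \chi(G)\le C\,\omega(G)\,\Phi(\omega(G)).
  \]
\end{theorem}
\begin{proof}
  We may assume that $X$ has more than one point. The set
  $\mathcal E'=\{e+u: e\in\mathcal E,\ u\in[0,1]^2\}$ is again a
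  compact set of embeddings. Every member of our family can be written
  as $g(X)+k$ with $g\in\mathcal E'$ and $k\in\Z^2$.

  For $g\in\mathcal E'$, the set $g(X)$ is compact and arc-connected.
  By Lemmas~\ref{lem:free}, \ref{lem:triod} and~\ref{lem:gate}, there
  is $\epsilon_g>0$ such that all intersection graphs of
  $\epsilon_g$-perturbations of $g(X)$ satisfy
  $\chi\le\omega\,\Phi(\omega)$. (If $g(X)$ contains a triod, these
  graphs are complete.) By compactness, there are
  $g_1,\dots,g_m\in\mathcal E'$ such that every $g\in\mathcal E'$ is
  at distance less than $\epsilon_{g_j}$ from some $g_j$. In that case
  $g(X)$ is an $\epsilon_{g_j}$-perturbation of $g_j(X)$, by means of
  the map $g\circ g_j^{-1}$.

  Let $q$ be an integer exceeding the diameter of
  $\bigcup_{g\in\mathcal E'}g(X)$. Classify the members $g(X)+k$ by
  one such index $j$ and by the residue of $k$ modulo $q\Z^2$. Within
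  a class, members with different $k$ are disjoint, and members with
  the same $k$ are $\epsilon_{g_j}$-perturbations of $g_j(X)+k$. Hence
  $C=mq^2$ has the required property.
\end{proof}

\begin{corollary}\label{cor:affine}
  Let $X\subseteq\R^2$ be compact and arc-connected, and let
  $\lambda\ge1$. The intersection graphs of sets $AX+v$, where
  $v\in\R^2$ and $A$ is an invertible linear map with
  $\|A\|,\|A^{-1}\|\le\lambda$ in the operator norm, form a
  $\chi$-bounded class. In particular, so do the intersection graphs
  of congruent copies of $X$.
\end{corollary}

\section{Sharpness and non-uniformity}
\label{sec:sharp}

In view of the bound $3\omega$ for sets convex in one direction, one
might expect the constant in Theorem~\ref{thm:main} to be absolute. We
show that it is not. A homeomorphism commuting with integer
translations leaves the integer chords of a set unchanged, but it can
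create many other chords at will.

By a \emph{simple polygon} we mean the closed region bounded by a
simple closed polygonal curve. For a graph $G$, let $C_5[G]$ consist
of five copies of $G$ indexed by $\Z/5\Z$, with all edges between
consecutive copies and no edges between non-consecutive ones.

\begin{lemma}\label{lem:subst}
  Let $X$ be a simple polygon and let $V\subseteq\Q^2$ be finite and
  non-empty. There are a simple polygon $X'$ and a finite set
  $V'\subseteq\Q^2$ such that $G(X',V')$ is isomorphic to
  $C_5[G(X,V)]$.
\end{lemma}
\begin{proof}
  After scaling, we may assume that $V\subseteq\Z^2$. Choose $B$ with
  $X\cup V\subseteq[-B,B]^2$, and an integer $M>8B+5$. Let
  $z_0,\dots,z_4$ be the points
  \[
    (0,0),\quad(3,2),\quad(1,5),\quad(-1,5),\quad(-3,2).
  \]
  In the maximum norm, cyclically consecutive points are at distance
  at most $3$, and all other pairs are at distance at least $4$. Put
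  \[
    V_i=V+Mz_i+(0,i/5)\quad(0\le i\le4),\qquad
    V'=V_0\cup\dots\cup V_4 .
  \]
  Let $D$ be the set of differences between points of cyclically
  consecutive sets $V_i$. Each $u\in D$ has a non-integer second
  coordinate and satisfies $\|u\|_\infty\le3M+2B+1$.

  For each $u\in D$ consider the two points $\pm u/2+(0,\tau_u)$,
  where $\tau_u\in[0,1]$. Their difference is $u$. We choose the
  numbers $\tau_u$ so that all these points, listed as
  $q_1,\dots,q_r$, have pairwise distinct second coordinates modulo
  $1$. We also choose points $p_1,\dots,p_r\in X$ with pairwise
  distinct first coordinates modulo $1$. Write $p_k=(x_k,y_k)$ and
  $q_k=(x'_k,y'_k)$. Then
  \[
    \|q_k-p_k\|_\infty\le L:=3M/2+2B+2 .
  \]
  There are continuous piecewise linear $1$-periodic functions
  $g,f\colon\R\to[-L,L]$ with $g(x_k)=y'_k-y_k$ and
  $f(y'_k)=x'_k-x_k$ for all $k$. Define
  \[
    h_1(x,y)=(x,\,y+g(x)),\qquad h_2(x,y)=(x+f(y),\,y),\qquad
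    h=h_2\circ h_1 .
  \]
  The map $h$ is a piecewise linear homeomorphism of the plane. It
  commutes with integer translations, sends $p_k$ to $q_k$, and moves
  each point by at most $L$ in the maximum norm. Let $X'$ be the
  simple polygon $h(X)$.

  For $v\in V$ we have $X'+v=h(X+v)$, so each $V_i$ induces a copy of
  $G(X,V)$ in $G(X',V')$. Since $X'$ contains all the points $q_k$, we
  have $D\subseteq X'-X'$, so consecutive sets $V_i$ are completely
  joined. Finally, every chord of $X'$ has maximum norm at most
  $2(B+L)=3M+6B+4$. Points of non-consecutive sets $V_i$ are at
  distance at least $4M-2B-1$, which is larger, so they are
  non-adjacent.
\end{proof}

\begin{theorem}[No uniform linear bound]\label{thm:nonuniform}
  For every $t\ge0$ there is a simple polygon with a family of
  translates whose intersection graph $G$ satisfies $\omega(G)=2^t$
  and
  \[
    \chi(G)\ge(5/2)^t=\omega(G)^{\log_2(5/2)} .
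  \]
\end{theorem}
\begin{proof}
  Start from a single square and apply Lemma~\ref{lem:subst} $t$
  times. Each step multiplies the number of vertices by $5$ and
  doubles both $\omega$ and $\alpha$. The resulting graph has $5^t$
  vertices and $\omega=\alpha=2^t$, so $\chi\ge5^t/2^t$.
\end{proof}

Next we show that cocomparability graphs cannot be replaced by a
smaller hereditary class in Lemma~\ref{lem:strip}, even for one fixed
arc.

\begin{proposition}\label{prop:universal}
  There is a continuous function $f\colon[0,1]\to\R$ such that every
  cocomparability graph is an intersection graph of translates of the
  arc $\{(x,f(x)):0\le x\le1\}$ by vectors with first coordinate in
  $(0,\frac14)$.
\end{proposition}
\begin{proof}
  Fix a partial order $\prec$ on $\{1,\dots,n\}$ such that $i\prec j$
  implies $i<j$. Say that $f\in C[0,1]$ \emph{represents} it if there
  are $a_j\in(0,\frac14)$ and $b_j\in\R$ for which the function
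  \[
    D_{ij}(x)=f(x-a_j)+b_j-f(x-a_i)-b_i
  \]
  is positive on its whole domain when $i\prec j$, and takes both
  signs when $i$ and $j$ are distinct and incomparable. The
  representing functions form an open subset of $C[0,1]$. There are
  countably many finite orders, so by the Baire category theorem it
  suffices to prove that this subset is dense.

  Put $\delta=1/(10n^2)$ and $\mu=n\delta$. Let $\psi$ be the
  $1$-periodic function with $\psi(0)=0$ and $\psi(\delta)=1$ that is
  linear on $[0,\delta]$ and on $[\delta,1]$. The function
  $\Delta(t)=\psi(t+\delta)-\psi(t)$ satisfies $\Delta\ge-2\delta$,
  $\Delta(0)=1$ and $|\Delta(\frac12)|\le2\delta$. For
  $z\in(\R/\Z)^n$ let $F(z)=\sum_k\psi(z_k)$. Let $e_j\in\{0,1\}^n$ be
  the indicator vector of $\{k:k\preceq j\}$, and put
  \begin{align*}
    d_{ij}(z)&=F(z+\delta e_j)-F(z+\delta e_i)+3\mu(j-i)\\
    &=\sum_{k\preceq j,\ k\not\preceq i}\Delta(z_k)
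      -\sum_{k\preceq i,\ k\not\preceq j}\Delta(z_k)+3\mu(j-i).
  \end{align*}
  If $i\prec j$, then the second sum is empty and $d_{ij}\ge\mu$
  everywhere. If $i$ and $j$ are incomparable, take $z_j=0$ and
  $z_k=\frac12$ for $k\ne j$. At this point
  $d_{ij}(z)\ge1-5n^2\delta\ge\mu$.

  Let $f_0\in C[0,1]$ and $\eta>0$. Choose $0<\kappa<\frac12$ such
  that $F$ changes by less than $\mu/4$ when each coordinate changes
  by at most $2\kappa$. Choose $a_1,\dots,a_n\in(0,\frac14)$, linearly
  independent over $\Q$, and so small that
  $|f_0(x)-f_0(x')|<\eta\mu/4$ whenever $|x-x'|\le\max_ja_j$. By
  Kronecker's theorem there are real numbers
  $\lambda_1,\dots,\lambda_n$, with $\lambda_1\ge4$ and
  $\lambda_{k+1}\ge\lambda_k/\kappa$, such that $-\lambda_ka_j$ is
  within $\kappa$ of $\delta(e_j)_k$ modulo $1$ for all $j$ and $k$.
  Define
  \[
    f(x)=f_0(x)+\eta F(\lambda_1x,\dots,\lambda_nx),\qquad
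    b_j=3\eta\mu j .
  \]
  If $\lambda_kx$ is within $\kappa$ of $z_k$ modulo $1$ for every
  $k$, then
  \[
    |D_{ij}(x)-\eta\,d_{ij}(z)|<3\eta\mu/4 .
  \]
  For every $x$ there is such a $z$, so $D_{ij}>0$ when $i\prec j$.
  Conversely, for every $z$ there is such an $x$ in
  $[\frac14,\frac34]$. Indeed, an interval of length $2/\lambda_k$
  contains an interval of length $2\kappa/\lambda_k$ on which the
  $k$th condition holds, and we can treat $k=1,\dots,n$ in turn. Hence
  for incomparable $i,j$ both $D_{ij}$ and $D_{ji}=-D_{ij}$ take a
  positive value. So $f$ represents the order, and
  $|f-f_0|\le\eta n$.
\end{proof}

Finally, neither connectedness nor planarity can be dropped.

\begin{example}\label{ex:disconnected}
  List all finite graphs as $G_1,G_2,\dots$, on disjoint vertex sets.
  For every vertex $a$ and every edge $e$ of $G_n$, choose points
  $v_a,p_e\in\R^2$ of norm less than $1/n$, so that all the chosen
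  coordinates are algebraically independent over $\Q$. The set
  \[
    X=\{0\}\cup\{p_e-v_a: a\text{ is an end of the edge }e\}
  \]
  is countable and compact. If $ab$ is an edge, then $v_a-v_b\in X-X$.
  If $a\ne b$ are non-adjacent, then $v_a-v_b$ is not even parallel to
  a non-zero vector of $X-X$. This is because two integer combinations
  of the chosen points are parallel only if their coefficients are
  proportional. Thus every graph is an intersection graph of
  translates of $X$. For the same reason, every graph is an
  intersection graph of horizontal translates of the compact
  arc-connected cone
  $\{(tp,t):p\in X,\ 0\le t\le1\}\subseteq\R^3$.
\end{example}

\section*{Conclusion}

For a fixed compact arc-connected shape in the plane, bounded clique
number and unbounded chromatic number can coexist only if the copies
are distorted without bound. For translates, the chromatic number is
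even linear in the clique number.

All our upper bounds depend on the shape unless it is convex in some
direction. Theorem~\ref{thm:nonuniform} shows that a bound valid for
all shapes would have to be superlinear, and we do not know whether
one exists.

\begin{problem}
  Is there one function $f$ such that $\chi\le f(\omega)$ for the
  intersection graphs of translates of every planar continuum? If so,
  can $f$ be a polynomial?
\end{problem}

Corollary~\ref{cor:affine} applies to every compact group of linear
maps, while the groups of scalar and of diagonal matrices admit the
constructions of~\cite{Shapes}. It would be interesting to know where
the boundary lies.

\begin{problem}
  For which closed subgroups $H$ of $\mathrm{GL}_2(\R)$ do the sets
  $AX+v$, with $A\in H$ and $v\in\R^2$, give a $\chi$-bounded class
  for every compact arc-connected $X$?
\end{problem}

\end{document}
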